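\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{fact}[prop]{Fact}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{corB}{Corollary B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}
\theoremstyle{remark}
\newtheorem{rem}[prop]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\ccd}{cd}
\DeclareMathOperator{\pdim}{prdim}
\DeclareMathOperator{\rst}{res}
\DeclareMathOperator{\cores}{cor}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\iid}{id}
\newcommand{\hotimes}{\mathbin{\widehat{\otimes}}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\dbl}{[\![}
\newcommand{\dbr}{]\!]}
\newcommand{\FpG}{\F_p\dbl G\dbr}
\newcommand{\FpU}{\F_p\dbl U\dbr}
\newcommand{\caO}{\mathcal{O}}
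\newcommand{\caR}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Profinite modules of bounded defect]{Profinite modules of bounded defect\\ and Iwasawa's problem for pro-$p$ groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a finitely generated profinite $\FpG$-module of a pro-$p$ group $G$. The dimension of the coinvariants $M_U$ grows in proportion to the index $|G:U|$, up to an error term. We show that if this term is bounded and $G$ is not $p$-adic analytic, then $M$ modulo a finite submodule has virtual projective dimension at most $1$ (cf.\ Thm.~A). This extends the theorem of A.~Lubotzky and A.~Mann to cohomology in every degree (cf.\ Cor.~B). It also solves K.~Iwasawa's problem of finding the pro-$p$ groups which satisfy a generalized Schreier formula (cf.\ Thm.~C). Finally, an infinite finitely presented pro-$p$ group turns out to be a Poincar\'e group of dimension $3$ precisely when each open subgroup has as many relations as generators (cf.\ Thm.~D).
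\end{abstract}

\maketitle

\section{Introduction}
\label{s:intro}
Let $G$ be a pro-$p$ group, and let $M$ be a finitely generated profinite left $\FpG$-module. When the open subgroup $U$ shrinks, the numbers $\dim(M_U)/|G:U|$ decrease to a limit $\beta(M)$. We call the non-negative function
\begin{equation}
\label{eq:defect}
\eps_M(U)=\dim(M_U)-\beta(M)\cdot|G:U|
\end{equation}
the {\it defect} of $M$. If $M$ is finitely presented and of projective dimension $\pdim(M)\leq 1$, then $\eps_M(U)=\dim(H_1(U,M))$.

Th.~Weigel showed that the projective dimension of a profinite module can be read off from the injectivity of the transfer maps in a single degree (cf.\ \cite[Thm.~A]{wei:pdim}). The aim of this paper is to show that a mere bound on dimensions already forces these maps to become bijective, unless $G$ is $p$-adic analytic. Finite $p$-groups count as $p$-adic analytic. Our main result is the following (cf.\ Thm.~\ref{thm:dim}, Rem.~\ref{rem:fin}).

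\begin{thmA}
Let $G$ be a pro-$p$ group which is not $p$-adic analytic, and let $M$ be a finitely generated profinite left $\FpG$-module of bounded defect. Then $M$ has a largest finite submodule $M_0$, and there are an open subgroup $U$ of $G$ and an integer $c\geq0$ such that
\begin{itemize}
\item[(a)] $\pdim(\rst^G_U(M/M_0))\leq 1$;
\item[(b)] $\dim(H_1(V,M/M_0))=c$ for every open subgroup $V$ of $U$.
\end{itemize}
\end{thmA}

Here $G$ need not be finitely generated, and $M$ need not be finitely presented.

Put $b_n(U)=\dim(H^n(U,\F_p))$. For a pro-$p$ group $U$, the numbers $d(U)=b_1(U)$ and $r(U)=b_2(U)$ count generators and relations. By a theorem of A.~Lubotzky and A.~Mann, a pro-$p$ group is $p$-adic analytic as soon as $b_1$ is bounded on its open subgroups (cf.\ \cite{lm}). Theorem~A, whose proof uses their result, gives a version in every degree (cf.\ Cor.~\ref{cor:LM}; for arbitrary coefficients see Thm.~\ref{thm:betti}).

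\begin{corB}
Let $G$ be a profinite group, and let $n\geq1$. If $b_n$ is bounded on the open subgroups of $G$, then the Sylow pro-$p$ subgroups of $G$ are $p$-adic analytic, or $G$ has an open subgroup $U$ with $\ccd_p(U)\leq n$.
\end{corB}

The groups $\Z_p^m$ show that the analytic alternative cannot be omitted.

K.~Iwasawa asked, for every positive integer $n$, for a description of the finitely generated pro-$p$ groups $G$ satisfying
\begin{equation}
\label{eq:En}
d(U)-n=|G:U|\cdot(d(G)-n)\qquad\text{for all open subgroups $U$ of $G$}
\end{equation}
(cf.\ \cite{dl}, \cite{ks}). For $n=1$ this is Schreier's formula, which characterizes free pro-$p$ groups (cf.\ \cite[\S I.4.2]{ser:gal}). For $n=2$ it is satisfied by the {\it Demushkin groups}, i.e., the finitely generated pro-$p$ groups with $r(G)=1$ and non-degenerate cup product on $H^1(G,\F_p)$. The converse was proved under the additional hypothesis $r(G)=1$ (cf.\ I.V.~Andozhskii \cite{and}, D.~Dummit and J.~Labute \cite{dl}). B.~Klopsch and I.~Snopce answered the question for $p$-adic analytic groups (cf.\ \cite{ks}). To our knowledge the general problem has remained open for every $n\geq2$. We solve it, and allow a bounded error as well (cf.\ Thm.~\ref{thm:gen}, Thm.~\ref{thm:iwa}).

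\begin{thmC}
Let $G$ be a non-trivial finitely generated pro-$p$ group.
\begin{itemize}
\item[(a)] Suppose that $d(U)-\gamma\cdot|G:U|$, for some real number $\gamma$, or else $r(U)$, is bounded on the open subgroups $U$ of $G$. Then $G$ is $p$-adic analytic, virtually free, or virtually Demushkin.
\item[(b)] The group $G$ satisfies \eqref{eq:En} if, and only if, $n=1$ and $G$ is free, or $n=2$ and $G$ is Demushkin, or $d(U)=n$ for all open subgroups $U$.
\end{itemize}
\end{thmC}

The groups with constant $d(U)$ are $p$-adic analytic, and are listed in \cite{ks}. In particular, for $n\geq3$ there are no other examples.

The same method recognizes Poincar\'e duality in dimension $3$ from the deficiency (cf.\ Thm.~\ref{thm:def}, Thm.~\ref{thm:pd3}).

\begin{thmD}
Let $G$ be an infinite finitely presented pro-$p$ group.
\begin{itemize}
\item[(a)] If $r(U)-d(U)$ is bounded on the open subgroups $U$ of $G$, then $G$ is $p$-adic analytic, or virtually of cohomological dimension $2$ and Euler characteristic $0$, or virtually a Poincar\'e group of dimension $3$.
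\item[(b)] The group $G$ is a Poincar\'e group of dimension $3$ if, and only if, $r(U)=d(U)$ for all open subgroups $U$ of $G$.
\end{itemize}
\end{thmD}

The closest earlier result on bounded error terms that we know is due to A.~Schmidt (cf.\ \cite{sch}, \cite[\S III.3]{nsw}). He showed that an infinite pro-$p$ group $G$ satisfies $\ccd_p(G)\leq n$ if the $n$-th partial Euler characteristic of its open subgroups $U$ stays within a bounded distance of $|G:U|$ times that of $G$. In our notation this is the case $\eps_M(G)=0$. In Theorem~A the slope is not prescribed, and this is why Poincar\'e groups appear. The results are independent of the work on a pro-$p$ version of Stallings' theorem which followed \cite{wei:pdim} (cf.\ \cite{wz}, \cite{win}).

The proof of Theorem~A has three steps. If $d(U)$ is large, the Chevalley--Warning theorem provides many characters of $U$ which leave the action of finitely many given elements of $\FpU$ unchanged. This yields a lower bound for the defect (cf.\ \S\ref{ss:lower}). Applied to a subgroup of almost maximal defect, the bound shows that the cup products with all non-trivial characters have the same rank (cf.\ \S\ref{ss:wide}). Large linear spaces of maps of constant rank have a very simple shape (cf.\ \S\ref{ss:const}), and comparing these shapes for a group and a subgroup of index $p$ shows that the transfer is bijective (cf.\ \S\ref{ss:comp}, \S\ref{ss:dim}).


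\section{The defect of a profinite module}
\label{s:defect}
All dimensions, and all tensor products without subscript, are taken over $\F_p$. For a pro-$p$ group $U$ we put $X(U)=H^1(U,\F_p)$, so that $\dim(X(U))=d(U)$; this number may be infinite.

\subsection{Profinite modules}
\label{ss:prof}
Let $G$ be a pro-$p$ group. The ring $\FpG$ is local, and every projective profinite $\FpG$-module is a product of copies of $\FpG$. Every profinite left $\FpG$-module $M$ has a minimal projective resolution $(P_\bullet,\partial_\bullet)$, and $(P_i)_G\simeq H_i(G,M)$. The groups $H_i(U,M)$ and $H^i(U,M^\vee)$ are Pontryagin dual to each other, and the transfer in homology is dual to the corestriction $\cores$ in cohomology (cf.\ \cite{bru}, \cite[\S 2]{wei:pdim}). We will need the following two properties (cf.\ \cite[Fact~4.3, Prop.~5.3]{wei:pdim}).

\begin{fact}
\label{fact:std}
Let $G$ be a pro-$p$ group.
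\begin{itemize}
\item[(a)] If $\pdim(M)\leq m$, then the transfer $H_m(U,M)\to H_m(V,M)$ is injective for all open subgroups $V\subseteq U$ of $G$.
\item[(b)] If $G$ is infinite, then a projective profinite $\FpG$-module has no non-zero fixed element, and hence no non-zero finite submodule.
\end{itemize}
\end{fact}

\subsection{The defect as an upper bound}
\label{ss:upper}
Let $M$ be a finitely generated profinite left $\FpG$-module, and let $U$ be an open subgroup of $G$. For a finite right $\FpU$-module $E$ put $h(E)=\dim(E\hotimes_UM)$. If $E'$ is a second such module, then $E\otimes E'$ has a filtration with $\dim(E')$ factors isomorphic to $E$. By right exactness,
\begin{equation}
\label{eq:subadd}
h(E\otimes E')\leq h(E)\cdot\dim(E').
\end{equation}
In particular, $\dim(M_V)\leq|U:V|\cdot\dim(M_U)$ for $V$ open in $U$, as is well known (cf.\ \cite[Lemma~4.1]{blls}). So $\beta(M)=\inf_V\dim(M_V)/|G:V|$ is indeed a limit. If $G$ is infinite and $\dim(M_V)-\gamma|G:V|$ is bounded, then $\gamma=\beta(M)$.

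Put $b=\dim(M_U)$, and fix a short exact sequence of $\FpU$-modules
\begin{equation}
\label{eq:pres}
0\longrightarrow R\longrightarrow F\longrightarrow M\longrightarrow0
\end{equation}
with $F$ free of rank $b$. Let $ER$ denote the image of $E\hotimes_UR$ in $E\hotimes_UF$. After a choice of basis of $F$, this is the subspace of $E^b$ spanned by the vectors $(w\lambda_1,\dots,w\lambda_b)$ with $w\in E$ and $(\lambda_1,\dots,\lambda_b)\in R$. For $E\neq0$ put
\begin{equation}
\label{eq:rho}
\rho(E)=\dim(ER)/\dim(E)=b-h(E)/\dim(E).
\end{equation}

\begin{fact}
\label{fact:upper}
One has $\rho(E)\leq\eps_M(U)$ for every finite right $\FpU$-module $E\neq0$.
\end{fact}

\begin{proof}
Let $W$ be an open normal subgroup of $U$ acting trivially on $E$, and let $E'=\F_p[U/W]$. Then $E\otimes E'$ is a free $\F_p[U/W]$-module of rank $\dim(E)$. By \eqref{eq:subadd},
\[
|U:W|\cdot h(E)\geq\dim(E)\cdot\dim(M_W)\geq\dim(E)\cdot\beta(M)\cdot|G:W|.
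\]
Hence $h(E)/\dim(E)\geq\beta(M)|G:U|$.
\end{proof}

\subsection{Subgroups of index $p$}
\label{ss:indexp}
Put $\caO=\F_p[t]/(t^p)$. A character $\chi\in X(U)$ defines a ring homomorphism $\chi_\ast\colon\FpU\to\caO$ by $\chi_\ast(g)=(1+t)^{\chi(g)}$. We write $E_\chi$ for $\caO$ with the resulting right $\FpU$-module structure.

Let $\chi\neq0$ and $V=\ker(\chi)$. Then $\chi_\ast$ is a surjection of local rings, and $E_\chi R$ is the image of $R$ in $\caO^b$. It is contained in $t\caO^b$, because $F_U\simeq M_U$. Every basis of $\caO^b$ lifts to a basis of $F$. Thus, by the elementary divisor theorem, one can choose the basis of $F$ so that
\begin{equation}
\label{eq:smith}
E_\chi R=t^{a_1}\caO\oplus\dots\oplus t^{a_{s(\chi)}}\caO\oplus0,\qquad 1\leq a_i\leq p-1.
\end{equation}
This defines the integer $s(\chi)\geq 0$. Since $M_V\simeq\caO^b/E_\chi R$, one has
\begin{equation}
\label{eq:step}
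\eps_M(V)=p\cdot\eps_M(U)-(p-1)\cdot s(\chi)+\textstyle{\sum_{i}(a_i-1)}.
\end{equation}


\section{Large spaces of characters}
\label{s:large}
In \S\ref{ss:neutral} and \S\ref{ss:lower} we keep the notation of Section~\ref{s:defect}. All bounds in this section may depend on $p$, but not on $G$, $U$ or $M$.

\subsection{Neutral modules}
\label{ss:neutral}
Let $\chi\in X(U)$, and let $S\subseteq\FpU$ be a finite set. A finite right $\FpU$-module $E$ will be called {\it $(S,\chi)$-neutral}, if every $\lambda\in S$ acts on $E\otimes E_\chi$ as $\iid_E\otimes\chi_\ast(\lambda)$. We say that $E$ is {\it defined over} a subspace $X'\subseteq X(U)$, if $\bigcap_{\psi\in X'}\ker(\psi)$ acts trivially on $E$.

\begin{lem}
\label{lem:CW}
Let $m\geq0$, and let $X'\subseteq X(U)$ be a subspace of dimension at least $m+|S|\,p^{m+2}$. Then $X'$ contains a subspace $X''$ of dimension $m$ such that every module defined over $X''$ is $(S,\chi)$-neutral.
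\end{lem}

\begin{proof}
We may assume that $X'$ is finite. For $\psi_1,\dots,\psi_j\in X'$ let $\pi_j\colon\FpU\to\caO^{\otimes(j+1)}$ be the homomorphism which is given on $g\in U$ by
\[
\pi_j(g)=\chi_\ast(g)\otimes(\psi_1)_\ast(g)\otimes\dots\otimes(\psi_j)_\ast(g).
\]
If $E$ is defined over the span of linearly independent characters $\psi_1,\dots,\psi_m$, then $E$ is an $\caO^{\otimes m}$-module, and $\FpU$ acts on $E_\chi\otimes E$ through $\pi_m$. So it suffices to find such characters with $\pi_m(\lambda)=\chi_\ast(\lambda)\otimes1\otimes\dots\otimes1$ for all $\lambda\in S$.

Suppose that $\psi_1,\dots,\psi_j$ have been found, $j<m$. Let $\bar U$ be the quotient of $U$ by the common kernel of $\chi$ and the elements of $X'$, and let $\sum_{g\in\bar U}\lambda_gg$ be the image of $\lambda\in S$ in $\F_p[\bar U]$. For $\psi_{j+1}=\psi$ one has
\[
\pi_{j+1}(\lambda)=\pi_j(\lambda)\otimes1+\sum_{l=1}^{p-1}\Big(\sum_{g\in\bar U}\lambda_g\binom{\psi(g)}{l}\pi_j(g)\Big)\otimes t^l.
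\]
The vanishing of the inner sums for all $\lambda\in S$ amounts to $|S|(p-1)p^{j+1}$ polynomial equations in $\psi$. They have degree at most $p-1$ and no constant term. Let $\psi$ run through a complement of $\langle\psi_1,\dots,\psi_j\rangle$ in $X'$. The dimension of this complement exceeds $|S|\,p^{m+2}$, and hence the sum of the degrees. By the Chevalley--Warning theorem there is a solution $\psi\neq0$.
\end{proof}

\subsection{A lower bound for the defect}
\label{ss:lower}
The next lemma explains the use of neutral modules.

\begin{lem}
\label{lem:gain}
Let $0\neq\chi\in X(U)$, and let $0\leq s\leq s(\chi)$. There is a set $S\subseteq\FpU$ with $|S|\leq s^2$ such that every $(S,\chi)$-neutral module $E\neq0$ satisfies
\begin{equation}
\label{eq:gain}
\rho(E\otimes E_\chi)\geq\frac{(p-1)\rho(E)+s}{p}.
\end{equation}
\end{lem}

\begin{proof}
Choose the basis of $F$ as in \eqref{eq:smith}. For $1\leq i\leq s$ pick $(\lambda_{i1},\dots,\lambda_{ib})\in R$ with $\chi_\ast(\lambda_{ij})=\delta_{ij}t^{a_i}$, and put $S=\{\,\lambda_{ij}\mid 1\leq i,j\leq s\,\}$.

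Let $E$ be $(S,\chi)$-neutral. The space $L=(E\otimes E_\chi)R$ is an $\caO$-submodule of the free $\caO$-module $(E\otimes\caO)^b$. Write it as a direct sum of non-zero cyclic modules. The reduction of $L$ modulo $t$ in $E^b$ is $ER$, so at least $\dim(ER)$ of the summands are free. By neutrality, the projection of $L$ to the first $s$ coordinates contains $\bigoplus_{i\leq s}E\otimes t^{a_i}\caO$, which needs $s\cdot\dim(E)$ generators. As $\caO$ is a principal ideal ring, $L$ has at least that many summands. Thus $\dim(L)\geq(p-1)\dim(ER)+s\cdot\dim(E)$, which is \eqref{eq:gain}.
\end{proof}

\begin{prop}
\label{prop:lower}
For every integer $s\geq0$ and every $\delta>0$ there is a number $f(s,\delta)$ with the following property. Suppose that $d(U)\geq f(s,\delta)$, and that $s(\chi)\geq s$ for all non-zero $\chi\in X(U)$. Then
\begin{itemize}
\item[(a)] $\eps_M(U)\geq s-\delta$;
\item[(b)] if $s(\chi)>s$ for some $\chi$, then $\eps_M(U)\geq s+\frac1p-\delta$.
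\end{itemize}
\end{prop}

\begin{proof}
Put $f_0=1$ and $f_{j+1}=f_j+(s+1)^2p^{f_j+2}$. We claim that over every subspace $X'\subseteq X(U)$ of dimension at least $f_j$ there is defined a module $E\neq0$ with
\begin{equation}
\label{eq:geom}
\rho(E)\geq s-s(1-1/p)^j.
\end{equation}
For $j=0$ take $E=\F_p$. Let $\dim(X')\geq f_{j+1}$. Choose $0\neq\chi\in X'$, and then $S$ as in Lemma~\ref{lem:gain}. Lemma~\ref{lem:CW} gives a subspace $X''\subseteq X'$ of dimension $f_j$, and by induction there is a module $E$ defined over $X''$ which satisfies \eqref{eq:geom}. It is $(S,\chi)$-neutral. The module $E\otimes E_\chi$ is defined over $X'$, and by \eqref{eq:gain} it satisfies \eqref{eq:geom} with $j+1$ in place of $j$.

Choose $j$ with $s(1-1/p)^j\leq\delta$, and put $f(s,\delta)=f_{j+1}$. Then (a) follows from Fact~\ref{fact:upper}. If $s(\chi)\geq s+1$, carry out the last step with this character and with $s+1$ in Lemma~\ref{lem:gain}. This gives
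\[
\eps_M(U)\geq\rho(E\otimes E_\chi)\geq\frac{(p-1)(s-\delta)+s+1}{p}\geq s+\frac1p-\delta.\qedhere
\]
\end{proof}

\subsection{Bilinear maps of constant rank}
\label{ss:const}
A bilinear map $X\times Y\to Z$, $(x,y)\mapsto xy$, of $\F_p$-vector spaces is said to have {\it constant rank $c$}, if $\dim(xY)=c$ for all $x\neq0$. The following lemma says that for large $X$ such a map is a compression space in the sense of \cite{eh}. Statements of this kind are familiar over algebraically closed fields. Here the rank is known only at $\F_p$-rational points, so we give a direct argument.

\begin{lem}
\label{lem:const}
For every integer $c\geq0$ there is a number $f'(c)\geq 2c+2$ with the following property. If $X\times Y\to Z$ has constant rank $c$ and $\dim(X)\geq f'(c)$, then there are subspaces $Y_0\subseteq Y$ and $Z_0\subseteq Z$ such that
\begin{itemize}
\item[(a)] $\codim(Y_0)+\dim(Z_0)=c$;
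\item[(b)] $xY_0=Z_0$ for all $x\neq0$;
\item[(c)] $xy\notin Z_0$ for all $x\neq0$ and $y\notin Y_0$.
\end{itemize}
These subspaces are unique; in fact, $Y_0=\{\,y\in Y\mid\dim(Xy)\leq c\,\}$.
\end{lem}

\begin{proof}
It suffices to find subspaces with $XY_0\subseteq Z_0$ and $\codim(Y_0)+\dim(Z_0)\leq c$. Indeed, as every $x\neq0$ has rank $c$, (a)--(c) follow, and they imply the last assertion. Since $\F_p$ is finite, both the hypothesis and the existence of such subspaces can be expressed by first order sentences: one quantifies over a spanning set of $Z_0$ and a spanning set of $Y$ modulo $\{\,y\mid Xy\subseteq Z_0\,\}$. By the compactness theorem we may therefore assume that $X$ is infinite.

Put $Y_0=\{\,y\in Y\mid\dim(Xy)<\infty\,\}$. For $x\in X$ choose a complement $Y_x$ of $Y_0\cap\ker(x)$ in $Y_0$. It is finite, so $X_x=\{\,x'\in X\mid x'Y_x=0\,\}$ has finite codimension in $X$. For $x'\in X_x$ one has
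\begin{equation}
\label{eq:sum}
(x+x')Y_0=xY_x+x'(Y_0\cap\ker(x))=xY_0+x'Y_0.
\end{equation}

Let $Y_1\subseteq Y$ be a finite subspace with $Y_1\cap Y_0=0$, and let $x\in X$. For $0\neq y\in Y_1$ the set $\{\,x'\in X_x\mid(x+x')y\in xY_0\,\}$ is empty or a coset of a subspace of infinite codimension. Finitely many such sets cannot cover $X_x$. If $x'\in X_x$ lies in none of them, then
\[
c\geq\dim((x+x')(Y_x\oplus Y_1))=\dim(xY_0)+\dim(Y_1).
\]
Hence $e=\codim(Y_0)$ is at most $c$, and $\dim(xY_0)\leq c-e$ for all $x\in X$. For $x\neq0$ equality holds, because $x$ has rank $c$.

Given non-zero $x_1,x_2\in X$, choose $0\neq x'\in X_{x_1}\cap X_{x_2}$. By \eqref{eq:sum}, $x_1Y_0=x'Y_0=x_2Y_0$. This common space is the required $Z_0$.
\end{proof}


\section{Modules of bounded defect}
\label{s:bounded}
Throughout this section, except in Corollary~\ref{cor:LM}, $G$ is a pro-$p$ group which is not $p$-adic analytic. In \S\ref{ss:wide}--\S\ref{ss:dim}, $M$ is a finitely generated profinite left $\FpG$-module whose defect $\eps=\eps_M$ is bounded.

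\subsection{Wide subgroups}
\label{ss:wide}
An open subgroup $U$ of $G$ will be called {\it $k$-wide}, if $d(U\cap W)\geq k$ for every open normal subgroup $W$ of $G$. In this case $d(U)\geq k$, and all the groups $U\cap W$ are $k$-wide. Moreover, every subgroup of index $p$ in $U$ is $(k-1)$-wide.

\begin{fact}
\label{fact:wide}
For every $k$ the group $G$ has a $k$-wide open normal subgroup.
\end{fact}

\begin{proof}
Otherwise every open subgroup contains an open normal subgroup of $G$ with fewer than $k$ generators. Then $G$ has finite rank, and is therefore $p$-adic analytic (cf.\ \cite{lm}, \cite[Cor.~3.14, Chap.~8]{ddms}).
\end{proof}

Let $c_k$ be the supremum of $\eps$ on the $k$-wide subgroups. These numbers decrease to a limit $c\geq0$.

\begin{prop}
\label{prop:reg}
The number $c$ is an integer, and there is a non-empty set $\caR$ of open subgroups of $G$ such that every $U\in\caR$ has the following properties:
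\begin{itemize}
\item[(a)] $U\cap W\in\caR$ for every open normal subgroup $W$ of $G$;
\item[(b)] $\eps(U)=c$ and $d(U)\geq f'(c)$;
\item[(c)] for every subgroup $V$ of index $p$ in $U$, the $\F_p[U/V]$-module $M_V$ is the direct sum of the trivial module $\F_p^c$ and a free module.
\end{itemize}
If $\eps$ is constant, then $\caR$ contains all $k$-wide subgroups for some $k$.
\end{prop}

\begin{proof}
Put $s=\lceil c\rceil$. Choose $\delta>0$ with $(p^2+1)\delta\leq c-s+1$, and with $2\delta<s-c$ in case that $s\neq c$. Note that $2\delta<1/p$ and $(p+1)\delta<1$. Choose $k\geq\max\{f(s,\delta),f'(s)\}$ with $c_{k-1}<c+\delta$. Let $\caR$ be the set of $k$-wide subgroups $U$ with $\eps(U)\geq c-p\delta$. It is non-empty as $c_k\geq c$, and the last assertion is clear.

Let $U\in\caR$, let $0\neq\chi\in X(U)$, and put $V=\ker(\chi)$. Then $V$ is $(k-1)$-wide, and \eqref{eq:step} gives
\[
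c+\delta>\eps(V)\geq p(c-p\delta)-(p-1)s(\chi).
\]
Hence $(p-1)s(\chi)>(p-1)c-(c-s+1)\geq(p-1)(s-1)$, i.e., $s(\chi)\geq s$. As this holds for all $\chi\neq 0$, Proposition~\ref{prop:lower}(a) shows that
\begin{equation}
\label{eq:squeeze}
s-\delta\leq\eps(U)<c+\delta.
\end{equation}
By the choice of $\delta$ this forces $s=c$. Since $1/p-\delta>\delta$, Proposition~\ref{prop:lower}(b) shows that $s(\chi)=c$ for all $\chi\neq0$. If some exponent $a_i$ in \eqref{eq:smith} were greater than $1$, then \eqref{eq:step} and \eqref{eq:squeeze} would give $\eps(V)\geq c+1-p\delta>c+\delta$. So all $a_i$ are equal to $1$. This proves (c), and
\begin{equation}
\label{eq:drift}
\eps(V)-c=p\cdot(\eps(U)-c).
\end{equation}

By \eqref{eq:squeeze} and \eqref{eq:drift} one has $\eps(V)\geq c-p\delta$. Thus $V\in\caR$ whenever $V$ is $k$-wide. Any open normal subgroup $W$ can be joined to $G$ by a chain of normal subgroups of $G$ with successive indices $p$. Intersecting this chain with $U$ one obtains (a), together with the identity $\eps(U\cap W)-c=|U:U\cap W|\cdot(\eps(U)-c)$. Since $G$ is infinite and $\eps$ is bounded, $\eps(U)=c$.
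\end{proof}

\subsection{Restriction and corestriction}
\label{ss:comp}
Let $A=M^\vee$, and put $Y(U)=A^U$ and $Z(U)=H^1(U,A)$. Let $U\in\caR$, $0\neq\chi\in X(U)$ and $V=\ker(\chi)$. By Proposition~\ref{prop:reg}(c), $A^V$ is the direct sum of $\F_p^c$ and a free $\F_p[U/V]$-module. Hence $H^1(U/V,A^V)$ has dimension $c$ and is equal to $\chi\cup A^U$. From the inflation-restriction sequence one obtains
\begin{equation}
\label{eq:kerres}
\ker(\rst\colon Z(U)\to Z(V))=\chi\cup Y(U),\qquad\dim(\chi\cup Y(U))=c.
\end{equation}
The same decomposition of $A^V$ shows that
\begin{equation}
\label{eq:cokercor}
\dim(Y(U)/\cores(Y(V)))=c.
\end{equation}
In particular, the cup product $X(U)\times Y(U)\to Z(U)$ has constant rank $c$. Let $Y_0(U)$ and $Z_0(U)$ be the subspaces provided by Lemma~\ref{lem:const}, and put $e(U)=\codim(Y_0(U))$.

\begin{lem}
\label{lem:comp}
Let $U,V\in\caR$, where $V$ has index $p$ in $U$. Then
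\begin{itemize}
\item[(a)] $Y_0(U)=Y(U)\cap Y_0(V)$ and $e(U)=e(V)$;
\item[(b)] $\cores$ maps $Z_0(V)$ isomorphically onto $Z_0(U)$.
\end{itemize}
\end{lem}

\begin{proof}
The subspace $X'=\rst(X(U))$ of $X(V)$ has dimension $d(U)-1>2c$. For $y\in Y(U)$ one has $X'\cup y=\rst(X(U)\cup y)$. If $y\in Y_0(U)$, this space has dimension at most $c$, so $y\in Y_0(V)$ by Lemma~\ref{lem:const}(c). If $y\notin Y_0(U)$, then by Lemma~\ref{lem:const}(c) and \eqref{eq:kerres} it has dimension at least $d(U)-c>c$, so $y\notin Y_0(V)$. This proves the first identity in (a), and shows that $e(U)\leq e(V)$.

By the projection formula,
\[
\cores(Z_0(V))=\cores(X'\cup Y_0(V))=X(U)\cup\cores(Y_0(V)).
\]
By \eqref{eq:cokercor}, $Y'=Y_0(U)\cap\cores(Y_0(V))$ has codimension at most $2c$ in $Y_0(U)$. Let $\omega$ be a non-zero linear form on $Z_0(U)$. By Lemma~\ref{lem:const}(b), the assignment $\chi\mapsto\omega(\chi\cup\,\cdot\,)$ embeds $X(U)$ in the dual space of $Y_0(U)$. As $d(U)>2c$, the form $\omega$ cannot vanish on $X(U)\cup Y'$. Therefore $Z_0(U)\subseteq\cores(Z_0(V))$, and $c-e(U)\leq c-e(V)$. Thus $e(U)=e(V)$, and (b) follows by comparing dimensions.
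\end{proof}

\subsection{The projective dimension}
\label{ss:dim}
We are now ready to prove the main theorem.

\begin{thm}
\label{thm:dim}
Suppose that $M$ has no non-zero finite submodule. Then there are an integer $c\geq0$ and an open subgroup $U$ of $G$ such that $\pdim(\rst^G_U(M))\leq1$ and
\begin{equation}
\label{eq:main}
\dim(H_1(V,M))=\eps_M(V)=c
\end{equation}
for all open subgroups $V$ of $U$. If $\eps_M$ is constant, there is a number $k$ such that every $k$-wide subgroup $U$ has these properties.
\end{thm}

\begin{proof}
We show that every $U\in\caR$ has the required properties. Let $\mathcal{B}$ be the set of the groups $U\cap W$, where $W$ is open and normal in $G$. It is contained in $\caR$, and it is a basis of neighbourhoods of $1$ consisting of normal subgroups of $U$. Any inclusion between two of its members can be refined inside $\mathcal{B}$ into steps of index $p$.

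By uniqueness, $Y_0(V)$ is $U$-invariant for $V\in\mathcal{B}$. By Lemma~\ref{lem:comp}(a), $\bigcup_{V\in\mathcal{B}}Y_0(V)$ is therefore a $U$-submodule of codimension $e(U)$ in $A=\bigcup_{V\in\mathcal{B}}Y(V)$. Its annihilator in $M$ is a $U$-submodule of dimension $e(U)$, which generates a finite $G$-submodule. Hence $e(V)=e(U)=0$ for all $V\in\mathcal{B}$.

Let $V,V'\in\mathcal{B}$, where $V'$ has index $p$ in $V$. By \eqref{eq:kerres}, the kernel of $\rst\colon Z(V)\to Z(V')$ is now $Z_0(V)$. Let $z\in Z(V)\setminus Z_0(V)$. Then $\rst(z)\neq0$ and $\cores(\rst(z))=pz=0$, so $\rst(z)\notin Z_0(V')$ by Lemma~\ref{lem:comp}(b). By induction, $z$ has non-zero restriction to every member of $\mathcal{B}$ contained in $V$. But a class of positive degree vanishes on some open subgroup. This shows that $Z(V)=Z_0(V)$, i.e., $\dim(H_1(V,M))=c$ for all $V\in\mathcal{B}$.

Consider the sequence \eqref{eq:pres}, in which $b=\beta(M)|G:U|+c$. For $V\in\mathcal{B}$ one has $\dim(M_V)=\beta(M)|G:V|+c$, and the exact sequence
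\begin{equation}
\label{eq:four}
0\longrightarrow H_1(V,M)\longrightarrow R_V\longrightarrow F_V\longrightarrow M_V\longrightarrow0
\end{equation}
gives $\dim(R_V)=c\cdot|U:V|$. The case $V=U$ provides a surjection $\FpU^c\to R$. It is bijective on $V$-coinvariants for all $V\in\mathcal{B}$, and thus an isomorphism. Hence $\pdim(\rst^G_U(M))\leq1$.

An arbitrary open subgroup $V$ of $U$ lies between $U$ and a member of $\mathcal{B}$. So $\dim(H_1(V,M))=c$ by Fact~\ref{fact:std}(a), and then $\eps_M(V)=c$ by \eqref{eq:four}.
\end{proof}

\begin{rem}
\label{rem:fin}
Let $M_0$ be a finite submodule of $M$. For all sufficiently small $U$ it embeds in $M_U$, and then $\dim(M_U)=\dim((M/M_0)_U)+\dim(M_0)$. Hence $\beta(M/M_0)=\beta(M)$, $\eps_{M/M_0}\leq\eps_M$, and $\dim(M_0)\leq\sup(\eps_M)$. So $M$ has a largest finite submodule, and Theorem~\ref{thm:dim} applies to the quotient. This proves Theorem~A.
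\end{rem}

\subsection{Bounded Betti numbers}
\label{ss:betti}
If the top homology group has constant non-zero dimension, the one below it has to be large.

\begin{lem}
\label{lem:top}
Let $U$ be a pro-$p$ group, let $m\geq1$, and let $N$ be a profinite left $\FpU$-module with $\pdim(N)\leq m$. Suppose that $b=\dim(H_{m-1}(U,N))$ is finite, and that $\dim(H_m(V,N))=c<\infty$ for all open subgroups $V$ of $U$. Then
\begin{itemize}
\item[(a)] $b\geq c\cdot d(U)$;
\item[(b)] $\chi\cup H^{m-1}(U,N^\vee)=H^m(U,N^\vee)$ for all non-zero $\chi\in X(U)$.
\end{itemize}
\end{lem}

\begin{proof}
In a minimal projective resolution of $N$ the differential $\partial_m$ is right multiplication by a $c\times b$-matrix with entries in the augmentation ideal $I$. Its columns generate a right submodule $J\subseteq I^{\oplus c}$ of $\FpU^c$. For $V$ open and normal in $U$, the space $H_m(V,N)$ is the kernel of this matrix on $\F_p[U/V]^c$, and is thus dual to $(\FpU^c/J)_V$. Hence $\FpU^c/J$ has dimension $c$, i.e., $J=I^{\oplus c}$. As $I$ needs $d(U)$ generators, this yields (a).

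Regard $\chi$ as a non-zero linear form on $I_U\simeq H_1(U,\F_p)$. Up to sign, the cup product in (b) is given by the matrix obtained by applying $\chi$ to the entries of $\partial_m$. Since $J=I^{\oplus c}$, its columns span $\F_p^c$.
\end{proof}

\begin{thm}
\label{thm:betti}
Let $N$ be a profinite left $\FpG$-module, and let $n\geq1$. If $\dim(H_n(U,N))$ is bounded on the open subgroups $U$ of $G$, then $\pdim(\rst^G_U(N))\leq n$ for some open subgroup $U$.
\end{thm}

\begin{proof}
Let $(P_\bullet,\partial_\bullet)$ be a minimal projective resolution of $N$, and let $M\subseteq P_{n-1}$ be the image of $\partial_n$. Then $M$ is finitely generated, and by Fact~\ref{fact:std}(b) it has no non-zero finite submodule. For every open subgroup $U$ one has an exact sequence
\[
0\longrightarrow H_n(U,N)\longrightarrow M_U\longrightarrow(P_{n-1})_U.
\]
Let $\ell$ be the rank of the last map. By projectivity and Nakayama's lemma there is a homomorphism of $\FpU$-modules $P_{n-1}\to\FpU^\ell$ which is surjective on $M$. Hence $\beta(M)|G:U|\geq\ell$, and $\eps_M(U)\leq\dim(H_n(U,N))$. So Theorem~\ref{thm:dim} applies. It gives an open subgroup $U$ with $\pdim(\rst^G_U(N))\leq n+1$ and $\dim(H_{n+1}(V,N))=c$ for all open $V\subseteq U$.

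By Lemma~\ref{lem:top}(a), $\dim(H_n(V,N))\geq c\cdot d(V)$ for all these $V$. The left side is bounded, while $d(V)$ is not (cf.\ Fact~\ref{fact:wide}). Thus $H_{n+1}(U,N)=0$, and the minimal resolution over $U$ has length at most $n$.
\end{proof}

\begin{cor}
\label{cor:LM}
Let $G$ be a profinite group whose Sylow pro-$p$ subgroup $P$ is not $p$-adic analytic, and let $n\geq1$. If $b_n$ is bounded on the open subgroups of $G$, then $\ccd_p(U)\leq n$ for some open subgroup $U$ of $G$.
\end{cor}

\begin{proof}
For a closed subgroup $H$ of $G$ one has $H^n(H,\F_p)=\varinjlim H^n(U,\F_p)$, where $U$ runs through the open subgroups containing $H$. So $b_n$ is bounded on the open subgroups of $P$. By Theorem~\ref{thm:betti} there is an open normal subgroup $U$ of $G$ with $\ccd_p(P\cap U)\leq n$. As $P\cap U$ is a Sylow pro-$p$ subgroup of $U$, the claim follows (cf.\ \cite[\S I.3.3]{ser:gal}).
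\end{proof}


\section{Generators and relations}
\label{s:appl}

\subsection{Partial Euler characteristics}
\label{ss:euler}
Let $n\geq 1$, and let $G$ be a pro-$p$ group for which $b_0(G),\dots,b_n(G)$ are finite. The same is then true for every open subgroup $U$, and we put
\begin{equation}
\label{eq:kappa}
\kappa_n(U)=b_n(U)-b_{n-1}(U)+\dots+(-1)^nb_0(U).
\end{equation}
Thus $\kappa_1=d-1$ and $\kappa_2=r-d+1$. If $\ccd_p(G)\leq n$, then $\kappa_n$ is the Euler characteristic up to sign, and $\kappa_n(U)=|G:U|\cdot\kappa_n(G)$.

\begin{prop}
\label{prop:euler}
Suppose that $G$ is not $p$-adic analytic, and that for some real number $\gamma$ the function $\kappa_n(U)-\gamma|G:U|$ is bounded. Then there are an open subgroup $U$ with $\ccd_p(U)\leq n+1$ and an integer $c\geq 0$ such that every open subgroup $V$ of $U$ satisfies
\begin{itemize}
\item[(a)] $b_{n+1}(V)=\kappa_n(V)-\gamma|G:V|=c$;
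\item[(b)] $b_n(V)\geq c\cdot d(V)$;
\item[(c)] $\chi\cup H^n(V,\F_p)=H^{n+1}(V,\F_p)$ for all non-zero $\chi\in X(V)$.
\end{itemize}
If the function is constant, one may take $U=G$.
\end{prop}

\begin{proof}
Let $(P_\bullet,\partial_\bullet)$ be a minimal projective resolution of $\F_p$, and let $M$ be the image of $\partial_n$. It is finitely generated and has no non-zero finite submodule. The complex $M_U\to(P_{n-1})_U\to\dots\to(P_0)_U$ has the homology groups $H_n(U,\F_p),\dots,H_0(U,\F_p)$. Hence $\dim(M_U)-\kappa_n(U)$ is proportional to $|G:U|$, and $\eps_M(U)=\kappa_n(U)-\gamma|G:U|$. Now Theorem~\ref{thm:dim} provides $U$ and (a), and Lemma~\ref{lem:top} gives (b) and (c).

Suppose that $\eps_M$ is constant. By Theorem~\ref{thm:dim} there is a number $k$ such that all $k$-wide subgroups have finite cohomological dimension, and are therefore torsion free. Let $g\in G$ with $g^p=1$, let $W_0$ be a $pk$-wide open normal subgroup, and put $U_0=\langle g\rangle W_0$. For $W$ open and normal in $G$, the group $W_0\cap W$ has index at most $p$ in $U_0\cap W$, so $pk\leq d(W_0\cap W)\leq p\cdot d(U_0\cap W)$. Thus $U_0$ is $k$-wide, and $g=1$. So $G$ is torsion free, and by Serre's theorem $\ccd_p(G)\leq n+1$ (cf.\ \cite{ser:cd}).

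By Fact~\ref{fact:std}(a), $b_{n+1}(G)\leq c$ is finite. Hence $\kappa_{n+1}(V)=b_{n+1}(V)-\kappa_n(V)$ is proportional to $|G:V|$, and by (a) it equals $-\gamma|G:V|$. Therefore $b_{n+1}(V)=\eps_M(V)=c$ for all open subgroups $V$ of $G$, and Lemma~\ref{lem:top} applies to all of them.
\end{proof}

\subsection{Iwasawa's problem}
\label{ss:iwa}
The case $n=1$ of Proposition~\ref{prop:euler} gives the following.

\begin{thm}
\label{thm:gen}
Let $G$ be a finitely generated pro-$p$ group which is not $p$-adic analytic.
\begin{itemize}
\item[(a)] If $d(U)-\gamma|G:U|$ is bounded for some $\gamma$, or if $r(U)$ is bounded, then $G$ has an open subgroup which is free or Demushkin.
\item[(b)] If $d(U)-\gamma|G:U|$ is constant, then either its value is $1$ and $G$ is free, or its value is $2$ and $G$ is Demushkin.
\end{itemize}
\end{thm}

\begin{proof}
Suppose that $d(U)-\gamma|G:U|$ is bounded, and let $U$ and $c$ be as in Proposition~\ref{prop:euler} for $n=1$. Then $d(U)\geq c\cdot d(U)$, so $c\leq1$. If $c=0$, then $r(U)=0$ and $U$ is free. If $c=1$, then $r(U)=1$, and the cup product on $X(U)$ is non-degenerate by Proposition~\ref{prop:euler}(c). So $U$ is Demushkin. In the situation of (b) one may take $U=G$, and the constant value is $c+1$.

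Suppose that $r(U)$ is bounded. By Theorem~\ref{thm:betti} we may pass to an open subgroup and assume that $\ccd_p(G)\leq2$. Then $d(U)+\kappa_2(G)|G:U|=r(U)+1$ is bounded, and the first case applies.
\end{proof}

\begin{thm}
\label{thm:iwa}
Let $G$ be a non-trivial finitely generated pro-$p$ group, and let $n$ be a positive integer. Then $G$ satisfies \eqref{eq:En} if, and only if, one of the following holds:
\begin{itemize}
\item[(i)] $n=1$, and $G$ is free;
\item[(ii)] $n=2$, and $G$ is Demushkin;
\item[(iii)] $d(U)=n$ for all open subgroups $U$ of $G$.
\end{itemize}
\end{thm}

\begin{proof}
It is classical that these groups satisfy \eqref{eq:En} (cf.\ \cite[\S III.9]{nsw}). Conversely, assume \eqref{eq:En} and put $\gamma=d(G)-n$, so that $d(U)=n+\gamma|G:U|$. If $\gamma=0$, then (iii) holds. If $\gamma>0$, the trivial subgroup cannot be open. So $G$ is infinite and $d(U)$ is unbounded. Hence $G$ is not $p$-adic analytic, and Theorem~\ref{thm:gen}(b) gives (i) or (ii).

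If $\gamma<0$, then $G$ is finite. Comparing a subgroup of order $p$ with the trivial subgroup one finds $-n=p(1-n)$, i.e., $p=n=2$. Then $\gamma|G|=-2$, so $G$ is the Demushkin group $\Z/2\Z$.
\end{proof}

\subsection{The deficiency}
\label{ss:def}
Recall that an infinite pro-$p$ group $U$ with finite cohomology groups $H^i(U,\F_p)$ is a {\it Poincar\'e group of dimension $3$}, if $\ccd_p(U)=3$, $b_3(U)=1$, and the cup product $H^1(U,\F_p)\times H^2(U,\F_p)\to H^3(U,\F_p)$ is a perfect pairing. This property passes to open subgroups (cf.\ \cite[\S I.4.5]{ser:gal}).

\begin{thm}
\label{thm:def}
Let $G$ be a finitely presented pro-$p$ group which is not $p$-adic analytic, and suppose that $r-d$ is bounded on the open subgroups of $G$. Then $G$ has an open subgroup $U$ for which one of the following holds:
\begin{itemize}
\item[(i)] $\ccd_p(U)=2$ and $r(U)=d(U)-1$;
\item[(ii)] $U$ is a Poincar\'e group of dimension $3$.
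\end{itemize}
If $r-d$ is constant, one may take $U=G$.
\end{thm}

\begin{proof}
Apply Proposition~\ref{prop:euler} with $n=2$ and $\gamma=0$. For all open $V\subseteq U$ one obtains $d(V)-1+c=r(V)\geq c\cdot d(V)$. As $d(V)$ is unbounded, $c\leq1$. If $c=0$, then $\ccd_p(U)\leq2$ and $r(U)=d(U)-1$. Since $U\not\simeq\Z_p$, this is case (i). If $c=1$, then $b_3(U)=1$ and $r(U)=d(U)$. By Proposition~\ref{prop:euler}(c) the pairing of $H^1(U,\F_p)$ with $H^2(U,\F_p)$ has trivial left kernel, so it is perfect.
\end{proof}

\begin{thm}
\label{thm:pd3}
An infinite finitely presented pro-$p$ group $G$ is a Poincar\'e group of dimension $3$ if, and only if, $r(U)=d(U)$ for all open subgroups $U$ of $G$.
\end{thm}

\begin{proof}
The condition is necessary by duality. For the converse we may assume, by Theorem~\ref{thm:def}, that $G$ is $p$-adic analytic, say of dimension $m\geq1$. A uniform open subgroup has $m$ generators and $\binom m2$ relations (cf.\ \cite{laz}, \cite{ddms}). Hence $m=3$. By the theorems of M.~Lazard and J-P.~Serre, it remains to show that $G$ is torsion free (cf.\ \cite[\S I.4.5]{ser:gal}, \cite{ser:cd}).

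Suppose that $C=\langle g\rangle\subseteq G$ has order $p$. As a $\Q_p[C]$-module the Lie algebra of $G$ is a direct sum of $e$ modules, each isomorphic to $\Q_p$ or to $\Q_p(\zeta_p)$. Neither of these has dimension $3$, so $e\geq2$. Let $L$ be the corresponding direct sum of copies of $\Z_p$ and $\Z_p[\zeta_p]$. After multiplying $L$ by a large power of $p$, the set $W=\exp(L)$ is a uniform open subgroup normalized by $C$, and $W/W^{p^2}\simeq L/p^2L$ compatibly with the action of $C$.

Put $U=W\rtimes C$, $U_2=U^p[U,U]$ and $U_3=U_2^p[U_2,U]$. As $W^{p^2}\subseteq U_3$, these groups can be computed in $(L/p^2L)\rtimes C$. There they correspond to $\mathfrak mL$ and $\mathfrak m^2L$, where $\mathfrak m=(p,g-1)$. Thus $d(U)=e+1$ and $\dim(U_2/U_3)=e$. For a free pro-$p$ group of rank $e+1$ the analogous section has dimension $\binom{e+2}{2}$. Therefore
\[
r(U)\geq\binom{e+2}{2}-e=d(U)+\binom e2>d(U),
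\]
a contradiction.
\end{proof}

\begin{rem}
\label{rem:fab}
Let $G$ be the pro-$p$ completion of the fundamental group of a closed orientable $3$-manifold. Suppose that $G$ is infinite, and that all its open subgroups $U$ have finite abelianization. Then $r(U)\geq d(U)$, while Heegaard splittings of the finite covers show that $r(U)\leq d(U)$. So $G$ is a Poincar\'e group of dimension $3$. This is known (cf.\ \cite{kz}, \cite{wei:fab}), but Theorem~\ref{thm:pd3} shows that it depends only on the numbers of generators and relations.
\end{rem}


\end{document}
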